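\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}
\def\lc{\mathcal L}\def\bb{\mathcal B}\def\GG{\mathcal G}
\def\cc{\mathcal C}\def\pp{\mathcal P}\def\II{\mathcal I}
\def\ep{\epsilon}
\def\Int{\operatorname{Int}}\def\dist{\operatorname{dist}}

\begin{document}
\title[The optimal shrinking rate]
{The optimal shrinking rate in sharp large deviations for hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Poincar\'e map of a Markov family of an Axiom A flow, Petkov and Stoyanov
proved a sharp large deviation principle in intervals shrinking at a small,
unspecified exponential rate. We find the optimal rate for a prevalent Lipschitz
observable and all Gibbs measures, and show that ``prevalent'' cannot be replaced by
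``every''. In the conformal case we also compute the limit beyond the critical rate.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

In a hyperbolic system, the measure of the set where a Birkhoff average lies near an
atypical value $p$ decays exponentially \cite{Ki}. We study how fast the interval
around $p$ may shrink before this measure stops being proportional to its length.

Let $\Lambda$ be a basic set of a $C^2$ flow $\varphi_t$, and let $R_i=[U_i,S_i]$,
$1\le i\le k$, be a Markov family of small size, with Poincar\'e map $\pp$ and return
time $\tau$, as in \cite{PS}. Projecting $\pp$ along stable leaves gives the expanding
map $\sigma$ of $U=\bigcup U_i$. For functions $F,G$ on $\Lambda$ put
$$\Phi(x)=\int_0^{\tau(x)}F(\varphi_tx)\,dt,\qquad
\Psi(x)=\int_0^{\tau(x)}G(\varphi_tx)\,dt,\qquad \Psi^n=\sum_{i=0}^{n-1}\Psi\circ\pp^i .$$
We write $\Pr$ for pressure, $h(\mu)$ for entropy and $m_\phi$ for the equilibrium
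state of $\phi$. Subtracting a constant from $\Phi$, we assume $\Pr(\Phi)=0$, and we
set $m=m_\Phi$. Let $\II_\Psi$ be the interval of the means of $\Psi$ for invariant
probability measures. Throughout, $p\in\Int\II_\Psi$. Define
$$P_q(p)=\inf_{\xi\in\R}\{\Pr(q\Phi+\xi\Psi)-\xi p\},\qquad J(p)=-P_1(p),\qquad
M_n(p,\ep)=m\{|\Psi^n-np|<\ep\}.$$
Let $\xi_p$ be the minimizer for $q=1$ and let $m_p=m_{\Phi+\xi_p\Psi}$.

We consider intervals $(p-\delta_n,p+\delta_n)$ for $\Psi^n/n$, where
\begin{equation}\label{seq}
\delta_n\to0,\qquad \tfrac1n\log\delta_n\to-\alpha_0\le0,\qquad \ep_n=n\delta_n .
\end{equation}
The question is for which $\alpha_0$ one has
\begin{equation}\label{log}
\lim_{n\to\infty}\tfrac1n\log M_n(p,\ep_n)=-J(p)-\alpha_0,
\end{equation}
or the finer statement
\begin{equation}\label{sharp}
M_n(p,\ep_n)\sim\frac{2\,C(p)}{\sqrt{2\pi V(p)\,n}}\;\ep_n\,e^{-nJ(p)}
\qquad\text{provided }\ep_n\to0 .
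\end{equation}
Here $V(p)$ is the asymptotic variance of $\Psi$ for $m_p$, and
$C(p)=\lim e^{nJ(p)}\int e^{\xi_p(\Psi^n-np)}dm$.

For hyperbolic diffeomorphisms, Pollicott and Sharp \cite{PoS} proved \eqref{log} for
certain polynomially shrinking intervals under a Diophantine condition; see \cite{CR}
and \cite{FH} for later work in that direction. Petkov and Stoyanov
\cite[Theorem 1]{PS} proved \eqref{log} for $\alpha_0\le-\frac12\log\rho$, where
$\rho<1$ comes from a Dolgopyat type estimate. They assume that the stable holonomies
are Lipschitz, that the flow satisfies a non-integrability condition and two distortion
conditions, and that $G>0$ is constant on stable leaves with
$\operatorname{Lip}(G)/\min G$ small. They treated continuous time in \cite{PS2}, and
spectral estimates for $\Psi=\tau$ have since been obtained for general contact Anosov
flows \cite{St}. In these works the exponential rate is a small constant which is not
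identified. Our purpose is to identify it.

\medskip\noindent
{\bf Standing Assumptions.} (A) {\it The local stable holonomies over $\Lambda$ are
uniformly Lipschitz.}
(B) {\it The transition matrix is irreducible and aperiodic.}
(C) {\it $F$ is H\"older, and $G$ is essentially Lipschitz and constant on stable
leaves in the sense of \cite{PS}.}
\medskip

As $G$ varies, $\Psi$ runs over the Banach space $\bb$ of real functions on $U$ that
are Lipschitz on each $U_i\cap\sigma^{-1}U_j$ \cite[1.2.2(b)]{PS}. ``Almost every
$\Psi$'' will be understood in the sense of prevalence (Section 2.3). We regard $m$ as
a measure on $U$ and set
$$d_\infty=\liminf_{\rho\to0}\frac{\log\sup_x m(B(x,\rho))}{\log\rho},\qquad
S(p)=\max\Big\{\int\Phi\,d\mu:\ \mu\text{ invariant},\ \int\Psi\,d\mu=p\Big\},$$
$$h_\infty(p)=-J(p)-S(p),\qquad
\alpha_\infty(p)=\begin{cases}h_\infty(p)/(1-d_\infty),&d_\infty<1,\\
+\infty,&d_\infty\ge1.\end{cases}$$
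One has $0<h_\infty(p)\le h(m_p)$. In the theorems, $\ep_n$ is any sequence satisfying
\eqref{seq}.

\begin{thm}\label{t1}
{\rm(a)} There is a prevalent set $\GG\subset\bb$ such that for every $\Psi\in\GG$,
every $F$ and every $p\in\Int\II_\Psi$, both \eqref{log} and \eqref{sharp} hold
whenever $0\le\alpha_0<\alpha_\infty(p)$.

{\rm(b)} For every $\Psi\in\bb$ and every $F$, \eqref{log} fails on a residual subset
of the open set $\{p:\alpha_\infty(p)<\alpha_0\}$.
\end{thm}

If a null set of values $p$ is discarded, the range is in general larger. Let $Z_\rho$
be a maximal $\rho$-separated subset of $U$, and for $q\ge0$ let
\begin{equation}\label{beta}
\beta(q)=\limsup_{\rho\to0}\frac{\log\sum_{z\in Z_\rho}m(B(z,\rho))^q}{\log(1/\rho)},
\qquad \underline d=-\beta'(1+),\qquad \overline d=-\beta'(1-).
\end{equation}
The function $\beta$ is convex, $\beta(1)=0$, and
$d_\infty\le\underline d\le\overline d$. Put
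$$\Gamma_{p,\alpha}(q)=P_q(p)+\alpha(\beta(q)-1),\qquad
\Theta(p,\alpha)=\inf_{0<q\le1}\Gamma_{p,\alpha}(q)/q .$$
We call $\sigma$ {\it conformal} if for some H\"older $\omega>0$ we have
$d(\sigma^nx,\sigma^ny)\asymp e^{\omega^n(x)}d(x,y)$ whenever $x,y$ have the same
itinerary at times $0,\dots,n$. By bounded distortion this holds when $d\varphi_t$ is
conformal on $E^u$, in particular when $\dim E^u=1$. We then write
$\dim\lambda=h(\lambda)/\int\omega\,d\lambda$ for a Gibbs measure $\lambda$.

\begin{thm}\label{t2}
Given $\Psi\in\bb$ and $F$, the following hold for all $p$ outside a Lebesgue null set
which does not depend on the sequence $\ep_n$.

{\rm(a)} If $\Psi\in\GG$ and $\alpha_0(1-\underline d)<h(m_p)$, then \eqref{log} and
\eqref{sharp} hold. The lower bounds in them hold without excluding any $p$.

{\rm(b)} If $\alpha_0>0$, then $\limsup\frac1n\log M_n(p,\ep_n)\le\Theta(p,\alpha_0)$.
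Moreover $\Theta(p,\alpha_0)<-J(p)-\alpha_0$ when $\alpha_0(1-\overline d)>h(m_p)$.

{\rm(c)} If $\sigma$ is conformal, then $\underline d=\overline d=\dim m$. If also
$\Psi\in\GG$, then
$$\lim_{n\to\infty}\tfrac1n\log M_n(p,\ep_n)=\Theta(p,\alpha_0)\in[-\infty,0)$$
for every $\alpha_0>0$ with $\Gamma_{p,\alpha_0}(0)\ne0$, that is, for all $\alpha_0>0$
with at most one exception.
\end{thm}

Thus in the conformal case \eqref{log} holds for almost every $p$ up to the rate
$h(m_p)/(1-\dim m)$ and fails beyond it. If $\dim m\ge1$, it holds for all rates.

\subsection{On the scope of the results}

\subsubsection{Individual observables}
One would like Theorem \ref{t1}(a) to hold for every $G$ allowed in \cite{PS}. These
include an open subset of $\bb$ \cite[1.2.2(d)]{PS}, so the next result rules this out.

\begin{thm}\label{t3}
Let $F=0$ and $d_\infty<1$. For a dense set of $\Psi\in\bb$ there are $p$ and
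$\alpha_0<\alpha_\infty(p)$ such that \eqref{log} fails for $\ep_n=e^{-\alpha_0n}$.
\end{thm}

For attractors and Anosov flows, a good deal is true without genericity. Call $\Psi$
{\it non-lattice} if no non-zero multiple of $\Psi$ is cohomologous to a constant plus
an integer-valued function.

\begin{thm}\label{t4}
Let $\Psi\in\bb$ be non-lattice, and non-constant on an open coordinate ball $\Omega$
of an unstable manifold, with $\Omega\subset U_i\cap\sigma^{-1}U_j$. Then \eqref{log}
holds with $\alpha_0=0$ for all $F$ and $p$. If $m$ dominates a positive multiple of
the volume on $\Omega$, as in the SRB case, then for every $p$ there is $c>0$ with
$M_n(p,\ep)\ge c\,\ep\,n^{-1/2}e^{-nJ(p)}$ for all large $n$ and all $\ep\le1$, and
\eqref{log} holds for almost every $p$ and all $\alpha_0\ge0$.
\end{thm}

\subsubsection{Remarks on the hypotheses}
(a) We use none of the non-integrability, distortion, positivity and smallness
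conditions of \cite{PS}. On the other hand, Theorem \ref{t1}(a) does not recover the
result of \cite{PS} for the exceptional $\Psi\notin\GG$.

(b) The bound on $\alpha_0$ in \cite{PS} is stated uniformly in $p$, while Corollary 1
there gives it for $p$ in compact sets. By Theorem \ref{t1}(b), no uniform bound exists
if $d_\infty<1$ and $h(m_p)\to0$ at an endpoint of $\II_\Psi$.

(c) Theorems \ref{t1}--\ref{t3} use only properties (P1)--(P3) of the distance $d$
listed below. They therefore hold for $s$-H\"older observables, with $d$ replaced by
$d^s$. They also hold for the symbolic metrics $d_\theta$, which are conformal and
require no assumption (A).

(d) We do not treat the critical rates themselves. For non-conformal $\sigma$ we do not
know whether $\underline d=\overline d$. This does not affect Theorem \ref{t1}.

\subsubsection{The method}
We perturb $\Psi$ by a random series and estimate very high moments. An orbit which
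leaves a neighbourhood of some other orbits picks up a random variable that they do not
see. This is a form of Berman's local nondeterminism \cite{Be}, which Falconer and Xiao
\cite{FX} used for higher moments of image measures. Gossart \cite{Go} used random roof
functions to decouple the Birkhoff sums of periodic orbits. Proposition \ref{p1} adapts
Dolgopyat's pairing of inverse branches and his use of Diophantine temporal distances
\cite{Do}. The formula for $\Theta$ has the form of the free energy in Derrida's random
energy model \cite{De}.

\section{Preliminaries}

The letters $C,c$ denote positive constants, independent of $n$, which may change from
line to line.

\subsection{The symbolic model}
Let $(\Sigma,\sigma)$ be the one-sided subshift of the Markov family and
$\pi:\Sigma\to U$ the coding. We work on $\Sigma$, with the pseudo-metric $d(x,y)\le1$
equal to the distance from $\pi x$ to $\pi y$ if $x_0=y_0$, and to $1$ otherwise. Balls
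are closed, and $[w]$ is the cylinder of a word $w$. The space $\bb$ consists of the
functions that are $d$-Lipschitz on cylinders of length 2. We use three facts.

\smallskip
(P1) There are $c_0>0$ and $\gamma_1>\gamma>1$ such that, if $x_i=y_i$ for
$0\le i\le n$, then
$$c_0\gamma^nd(x,y)\le d(\sigma^nx,\sigma^ny)\le c_0^{-1}\gamma_1^nd(x,y).$$

(P2) The size of a $\rho$-separated subset of a ball of radius $C\rho$ is bounded in
terms of $C$.

(P3) The set $\{y:d(x,y)=0\}$ has at most $N_0$ points, for a constant $N_0$. It equals
$\{x\}$ for almost every $x$ with respect to any Gibbs measure.

\smallskip\noindent
(P1) is \cite[(2.2)]{PS}, (P2) holds on compact subsets of manifolds, and (P3) is a
standard property of Bowen's coding \cite{Bo,PP}.

Put $O(x)=\{x,\sigma x,\dots,\sigma^{n-1}x\}$ and
$$B_n(x,\rho)=\{y:\ y_i=x_i\ (0\le i\le n),\ d(\sigma^nx,\sigma^ny)\le\rho\}.$$
By (P1), cylinders of length $l$ have diameter $O(\gamma^{-l})$, and
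\begin{equation}\label{lip}
|\Psi^n(x)-\Psi^n(y)|\le C\|\Psi\|_\bb\,\rho,\qquad y\in B_n(x,\rho).
\end{equation}

For small $r$ let $\ell=\lceil\log(1/r)/(2\log\gamma_1)\rceil$, and let $N_1(r)$ be the
largest number of cylinders of length $\ell$ met by a ball of radius $r$. In the
conformal case, let $\cc_\rho$ be the partition of $\Sigma$ into the maximal cylinders
$[x_0\dots x_l]$ on which $\omega^l\ge\log(1/\rho)$. On each of them
$\omega^l=\log(1/\rho)+O(1)$, and each has diameter $O(\rho)$.

\begin{lem}\label{l1}
We have $\log N_1(r)=o(\ell)$ as $r\to0$. In the conformal case, a ball of radius
$\rho$ meets at most $\rho^{-o(1)}$ members of $\cc_\rho$.
\end{lem}

\begin{proof}
Fix $j$. By (P3) and compactness there is $r_j>0$ such that a set of diameter at most
$r_j$ meets at most $N_0$ cylinders of length $j+1$. Let $B$ be a ball of radius $r$
and $K$ a cylinder of length $ij+1$, with $ij\le\ell$. By (P1), $\sigma^{ij}(B\cap K)$
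has diameter $O(\sqrt r)\le r_j$. So $B\cap K$ meets at most $N_0$ cylinders of length
$(i+1)j+1$. Hence $N_1(r)\le N_0^{\ell/j+1}$ for small $r$, and $j$ is arbitrary.

In the conformal case, the same step applies to a ball of radius $\rho$ as long as
$\omega^{ij}\le\log(1/\rho)-C_j$ on $K$. This fails after $O(\log(1/\rho)/j)+1$ steps,
and then the number of members of $\cc_\rho$ meeting $K$ is bounded in terms of $j$.
\end{proof}

Given $n$ and $r$, let $L=\lceil n/\ell\rceil$ and call $\sigma^{i\ell}x$, $0\le i<L$,
the {\it marked points} of $x$. For a finite set $E$ and $0\le\zeta<1$, let $H(E)$ be
the set of $x$ with at most $\zeta L$ marked points at distance greater than $r$ from
$E$. Choose the positions of these marked points, and a nearby point of $E$ for each of
the others. This shows that
\begin{equation}\label{count}
H(E)\text{ meets at most }(2N_1(r)\,\#E)^L\,k^{\zeta L\ell+1}
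\text{ cylinders of length }n+1 .
\end{equation}

\subsection{Pressure and Gibbs measures}
We refer to \cite{PP} for the thermodynamic formalism. Let
$\lc_\phi f(y)=\sum_{\sigma x=y}e^{\phi(x)}f(x)$. Adding a coboundary, we may assume
that $\Phi$ is a H\"older function on $\Sigma$ with $\lc_\Phi1=1$, so that
$\lc_\Phi^*m=m$. For a H\"older $\phi$ with $\Pr(\phi)=0$ and a Gibbs measure
$\lambda$, put
$$\nu_n=\nu_n^{\phi,\lambda}=(\lc_\phi^n)^*\lambda .$$
Then $\nu_n(\Sigma)$ has a limit $c(\phi,\lambda)>0$. If $|w|=n$, the set $C'$ lies in
a cylinder of length 1, and $x\in[w]\cap\sigma^{-n}C'$, then
\begin{equation}\label{gibbs}
\nu_n([w]\cap\sigma^{-n}C')\asymp e^{\phi^n(x)}\lambda(C'),\qquad
\nu_n(B_n(x,\rho))\asymp e^{\phi^n(x)}\lambda(B(\sigma^nx,\rho)).
\end{equation}
This applies in particular to $m=\nu_n^{\Phi,m}$.

The infimum defining $P_q(p)$ is attained at a unique $\xi$, which is analytic in
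$(q,p)$. The potential $\phi_{q,p}=q\Phi+\xi(\Psi-p)-P_q(p)$ has pressure zero, and
\begin{equation}\label{ent}
\int\Psi\,dm_{\phi_{q,p}}=p,\qquad P_q(p)-q\,\partial_qP_q(p)=h(m_{\phi_{q,p}}).
\end{equation}
For $\phi_p=\phi_{1,p}$ and $\nu_n^p=\nu_n^{\phi_p,m}$ we have
\begin{equation}\label{tilt}
dm=e^{-nJ(p)-\xi_p(\Psi^n-np)}\,d\nu_n^p .
\end{equation}
The function $S$ is concave, hence continuous on $\Int\II_\Psi$. The number
$h_\infty(p)$ is the minimum of $-\int\phi_p\,d\mu$ over invariant $\mu$ with
$\int\Psi\,d\mu=p$. Now $-\int\phi_p\,d\mu\ge h(\mu)$, with equality only for
$\mu=m_p$, and $h(m_p)>0$. This gives $0<h_\infty(p)\le h(m_p)$.

Define $\beta_\lambda$ and $\underline d_\lambda$ by \eqref{beta} with $\lambda$ in
place of $m$. Suppose that $\sigma$ is conformal and $\lambda=m_\psi$ with
$\Pr(\psi)=0$. Let $b$ solve $\Pr(q\psi-b\omega)=0$. By the Gibbs property,
\begin{equation}\label{moran}
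m_{q\psi-b\omega}(K)\asymp\lambda(K)^q\rho^{\,b},\qquad K\in\cc_\rho,
\end{equation}
so $\sum_K\lambda(K)^q\asymp\rho^{-b}$. Lemma \ref{l1} and (P2) then give
$\beta_\lambda(q)=b$, the well-known formula of \cite{PW}. Thus $\beta_\lambda$ is
analytic, and differentiation gives
\begin{equation}\label{dim}
\beta_\lambda(q)-q\beta_\lambda'(q)=\dim m_{q\psi-\beta_\lambda(q)\omega},\qquad
-\beta_\lambda'(1)=\dim\lambda .
\end{equation}

\subsection{Prevalence}
A subset of $\bb$ is {\it prevalent} if it contains a Borel set $\GG'$ with the
following property: for some random $g\in\bb$ with compactly supported law, and for
every $\Psi_0\in\bb$, we have $\Psi_0+g\in\GG'$ almost surely. Prevalent sets are
dense, and countable intersections of them are prevalent \cite{HSY}.

\section{Estimates at polynomial and exponential scales}

Fix a countable family of test functions $\chi\in C_0^\infty(\R)$, with $\chi\ge0$ and
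$\int\chi=1$, whose multiples approximate ${\bf1}_{(-1,1)}$ in $L^1$ from above and
from below. Set
$$\chi_\ep(s)=\ep^{-1}\chi(s/\ep),\qquad D_n(\nu;t,\ep)=\int\chi_\ep(\Psi^n-t)\,d\nu .$$
Let $\phi,\lambda,\nu_n$ be as in Section 2.2. For rational $\alpha,\kappa>0$ define
the set of {\it heavy points}
$$Y_n=\{x:\ \nu_n(B_n(x,\rho))>\rho\,e^{-\kappa n}\text{ for some }\rho\ge e^{-\alpha n}\}.$$
The next two propositions are proved in Section 5.

\begin{prop}\label{p1}
For prevalent $\Psi$, for every $\phi$ and every $A\ge1$, the supremum of
$\|\lc^n_{\phi+ib\Psi}1\|_\infty$ over $1/A\le|b|\le n^A$ decays faster than any power
of $n$.
\end{prop}

\begin{prop}\label{p2}
For prevalent $\Psi$ and all $\phi,\lambda,\alpha,\kappa,\chi$, there are $A\ge1$ and,
for large $n$, sets $T_n\supset\Sigma\setminus Y_n$ such that
$$D_n(\nu_n|_{T_n};t,\ep)=(1+O(1/n))\,D_n(\nu_n|_{T_n};t,n^{-A})+O(1/n)$$
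uniformly for $t\in\R$ and $e^{-\alpha n}\le\ep\le n^{-A}$.
\end{prop}

We let $\GG$ be the set of $\Psi$ satisfying both conclusions.

\begin{cor}\label{c1}
Let $\Psi\in\GG$, let $p=\int\Psi\,dm_\phi$, and let $V$ be the asymptotic variance of
$\Psi$ for $m_\phi$. Suppose that $\nu_n(Y_n\cap\{|\Psi^n-np|\le1\})=O(e^{-cn})$. Then,
uniformly for $e^{-\alpha n}\le\ep\le1$,
$$\frac{c(\phi,\lambda)+o(1)}{\sqrt{2\pi Vn}}\le D_n(\nu_n;np,\ep)
\le\frac{c(\phi,\lambda)+o(1)}{\sqrt{2\pi Vn}}+D_n(\nu_n|_{Y_n};np,\ep).$$
\end{cor}

\begin{proof}
By Proposition \ref{p1}, $\Psi$ is not cohomologous to a constant, so $V>0$. Take $A$
from Proposition \ref{p2}, and first let $\ep\ge n^{-A}$. By Fourier inversion,
$$D_n(\nu_n;np,\ep)=\frac1{2\pi}\int\hat\chi(\ep b)
\Big(e^{-ibnp}\int\lc^n_{\phi+ib\Psi}1\,d\lambda\Big)db .$$
For $|b|\le b_0$ with $b_0$ small, perturbation of the leading eigenvalue
\cite[Ch.~4]{PP} shows that the bracket is
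$(c(\phi,\lambda)+O(b))\,e^{-n(Vb^2/2+O(b^3))}+O(e^{-cn})$. This range contributes
$(c(\phi,\lambda)+o(1))/\sqrt{2\pi Vn}$. The range $b_0\le|b|\le n^{A+1}$ contributes
$O(1/n)$ by Proposition \ref{p1}, and so does the rest by the rapid decay of
$\hat\chi$.

By hypothesis, restricting $\nu_n$ to $T_n$ changes $D_n(\nu_n;np,n^{-A})$ by
$O(n^Ae^{-cn})$. So for $\ep\le n^{-A}$, Proposition \ref{p2} gives the same
asymptotics for $D_n(\nu_n|_{T_n};np,\ep)$. Finally, $\Sigma\setminus T_n\subset Y_n$.
\end{proof}

\begin{lem}\label{l2}
If $\alpha(1-\underline d_\lambda)<h(m_\phi)$ and $\kappa$ is small, then
$\nu_n(Y_n)=O(e^{-cn})$.
\end{lem}

\begin{proof}
Given $\eta>0$, choose $s>0$ so small that $\Pr((1+s)\phi)<-s(h(m_\phi)-\eta)$ and
$\beta_\lambda(1+s)<-s(\underline d_\lambda-\eta)$. By \eqref{gibbs} and (P2), for
$\rho\le1$,
$$\int\nu_n(B_n(x,\rho))^s\,d\nu_n(x)
\le Ce^{n\Pr((1+s)\phi)}\sum_{z\in Z_\rho}\lambda(B(z,\rho))^{1+s}
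\le C\big(e^{-n(h(m_\phi)-\eta)}\rho^{\,\underline d_\lambda-\eta}\big)^s .$$
For small $\eta$ and $\kappa$, the right side is at most $C(\rho e^{-2\kappa n})^s$
when $e^{-\alpha n}\le\rho\le1$. A heavy point satisfies
$\nu_n(B_n(x,\rho))>\rho e^{-\kappa n}/2$ for one of the $O(n)$ dyadic $\rho$ in this
range. Markov's inequality completes the proof.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{t1}}
(a) Choose a rational $\alpha\in(\alpha_0,\alpha_\infty(p))$ and take $\nu_n=\nu_n^p$.
Limits of empirical measures are invariant, so $\Phi^n(x)\le nS(p)+o(n)$ uniformly on
the set $\{|\Psi^n-np|\le1\}$. For $x$ in this set, $\rho\le1$ and any $\eta>0$,
\eqref{gibbs} gives
$$\nu_n(B_n(x,\rho))\le Ce^{-n(h_\infty(p)-\eta)}\rho^{\,d_\infty-\eta}.$$
Since $\alpha(1-d_\infty)<h_\infty(p)$, the set contains no heavy point when $\kappa$
is small and $n$ is large. If $\ep_n\to0$, Corollary \ref{c1} therefore gives
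$D_n(\nu_n;np,\ep_n)\sim C(p)/\sqrt{2\pi V(p)n}$ for every test function.
Approximating ${\bf1}_{(-1,1)}$ and using \eqref{tilt}, we get \eqref{sharp} and hence
\eqref{log}.

If $\ep_n\not\to0$, then $\alpha_0=0$. The lower bound in \eqref{log} follows by using
$\min(\ep_n,1/n)$, and the upper bound follows from \eqref{tilt} since $\ep_n=o(n)$.

(b) We may assume $\alpha_0>0$. Take radii $\rho_i\to0$ realizing $d_\infty$, and for
each the largest $n$ with $\ep_n/n\ge\rho_i$. For these $n$ there are points $y^{(n)}$
with
\begin{equation}\label{heavy}
m(B(y^{(n)},\ep_n/n))\ge e^{-n\alpha_0d_\infty-o(n)} .
\end{equation}
Fix $p_0$. An invariant measure realizing $S(p_0)$ has a generic point \cite{Si}.
Choose $x^{(n)}\in\sigma^{-n}y^{(n)}$ sharing its first $n-O(1)$ symbols with that
point. Then $p_n=\Psi^n(x^{(n)})/n\to p_0$. By \eqref{lip} and \eqref{gibbs},
$$M_n(p_n,\ep_n)\ge m(B_n(x^{(n)},\ep_n/n))\ge e^{n(S(p_0)-\alpha_0d_\infty)-o(n)}.$$
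So for each $j$ the open set
$\bigcup_{n\ge j}\{p:M_n(p,\ep_n)>e^{n(S(p)-\alpha_0d_\infty-1/j)}\}$ is dense in
$\Int\II_\Psi$. On the intersection of these sets, the upper limit in \eqref{log} is at
least $S(p)-\alpha_0d_\infty$. This exceeds $-J(p)-\alpha_0$ when
$\alpha_0>\alpha_\infty(p)$. \qed

\subsection{Proof of Theorem \ref{t2}}
(a) The case $\alpha_0=0$ is contained in Theorem \ref{t1}. The lower bounds for every
$p$ follow from Lemma \ref{l2}, Corollary \ref{c1} and \eqref{tilt}.

For the upper bounds, fix a rational $\alpha$ and $p_0$ with
$\alpha(1-\underline d)<h(m_{p_0})$. Let $Y_n^0$ be the heavy set of $\nu_n^{p_0}$ with
parameters $\alpha$ and $2\kappa$, where $\kappa$ is so small that
$\nu_n^{p_0}(Y_n^0)=O(e^{-cn})$. Let $I$ be a neighbourhood of $p_0$ on which
$\|\phi_p-\phi_{p_0}\|_\infty\le\min(\kappa,c/3)$. For $p\in I$, the heavy set $Y_n$ of
$\nu_n^p$ with parameters $\alpha$ and $\kappa$ lies in $Y_n^0$, and has exponentially
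small $\nu_n^p$-measure. Moreover
$$\sup_\ep D_n(\nu_n^p|_{Y_n};np,\ep)\le Ce^{cn/3}\mathcal M_n(np),$$
where $\mathcal M_n$ is the Hardy--Littlewood maximal function of the image of
$\nu_n^{p_0}|_{Y_n^0}$ under $\Psi^n$. By the weak type inequality, the set
$\{p:\mathcal M_n(np)>e^{-cn/2}\}$ has measure $O(e^{-cn/2})$. By Borel--Cantelli, for
almost every $p\in I$ the last term in Corollary \ref{c1} is $O(e^{-cn/6})$, uniformly
in $\ep$. Countably many pairs $(\alpha,I)$ suffice, and we conclude as before.

(b) Let $\alpha>0$ be rational and $\ep=e^{-\alpha n}$. Let $\cc$ be the cover by the
balls $B(z,\ep)$, $z\in Z_\ep$, or the partition $\cc_\ep$ in the conformal case. Call
the non-empty sets $K=[w]\cap\sigma^{-n}C'$, with $|w|=n$ and $C'\in\cc$, {\it cells}.
The oscillation of $\Psi^n$ on a cell is $O(\ep)$. Let $W_n(q,p)$ be the sum of
$m(K)^q$ over the cells that meet $\{|\Psi^n-np|<\ep\}$. By \eqref{gibbs},
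$$\int_\R W_n(q,p)\,e^{n\xi p}\,dp
\le C\ep\,e^{n\Pr(q\Phi+\xi\Psi)}\sum_{C'\in\cc}m(C')^q
\le e^{n(\Pr(q\Phi+\xi\Psi)+\alpha(\beta(q)-1))+o(n)}.$$
Apply Markov's inequality and Borel--Cantelli for all rational $\xi$. For almost every
$p$ and all rational $q,\alpha>0$ we get
\begin{equation}\label{upper}
\limsup\tfrac1n\log W_n(q,p)\le\Gamma_{p,\alpha}(q).
\end{equation}
For $q\le1$ we have $M_n(p,\ep)^q\le W_n(q,p)$. Letting $\alpha\uparrow\alpha_0$ and
using continuity in $q$ proves the first claim. At $q=1$ the function
$\Gamma_{p,\alpha_0}(q)/q$ equals $-J(p)-\alpha_0$, and by \eqref{ent} its left
derivative is $\alpha_0(1-\overline d)-h(m_p)$. This proves the second claim.

(c) The equality of the dimensions is \eqref{dim}. If $\Gamma_{p,\alpha_0}(0)<0$, then
$\Theta(p,\alpha_0)=-\infty$ and (b) applies. Otherwise take a rational
$\alpha>\alpha_0$ such that $\Gamma=\Gamma_{p,\alpha}$ has $\Gamma(0)>0$. Let $q_*$ be
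the first zero of $\Gamma(q)-q\Gamma'(q)$ in $(0,1]$, or $q_*=1$ if there is none.

For $0<q<q_*$ take $\phi=\phi_{q,p}$ and $\lambda=m_{q\Phi-\beta(q)\omega}$. By
\eqref{ent} and \eqref{dim},
$$h(m_\phi)-\alpha(1-\underline d_\lambda)=\Gamma(q)-q\Gamma'(q)>0 .$$
Lemma \ref{l2} and Corollary \ref{c1} give $\nu_n\{|\Psi^n-np|<\ep\}\ge c\,\ep/\sqrt n$.
By \eqref{gibbs} and \eqref{moran}, a cell meeting this set has
$\nu_n(K)\asymp m(K)^q\ep^{\beta(q)}e^{-nP_q(p)}$. Hence
$W_n(q,p)\ge c\,n^{-1/2}e^{n\Gamma(q)}$.

The function $\log W_n(\cdot,p)$ is convex. Using \eqref{upper} at a rational
$q'\in(0,q)$, we obtain
$$\liminf\tfrac1n\log W_n(1,p)\ge\Gamma(q)+(1-q)\frac{\Gamma(q)-\Gamma(q')}{q-q'} .$$
As $q'\uparrow q$ and then $q\uparrow q_*$, the right side tends to
$$\Gamma(q_*)+(1-q_*)\Gamma'(q_*)=\Gamma(q_*)/q_*\ge\Theta(p,\alpha).$$
The cells are disjoint, so $W_n(1,p)\le M_n(p,C\ep)\le M_n(p,\ep_n)$ for large $n$.
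Finally, $\Theta(p,\cdot)$ is concave and finite near $\alpha_0$, hence continuous
there. Let $\alpha\downarrow\alpha_0$. \qed

\subsection{Proof of Theorem \ref{t3}}
Let $h$ be the topological entropy of $\sigma$. As $F=0$, we have
$h_\infty(p)=h(m_p)=\max\{h(\mu):\int\Psi\,d\mu=p\}$. Put $r=e^{-hn/4}$. The number $L$
in \eqref{count} is then at most a constant $L_0$. Set
$$\eta=h/(100L_0),\qquad\alpha_0=(h-2\eta)/(1-d_\infty),\qquad Q=\lceil e^{4\eta n}\rceil .$$
Take any $\Psi_0$ not cohomologous to a constant, and let $p=\int\Psi_0\,dm$. Mixing
$m$ with a small multiple of another invariant measure shows that $p\in\Int\II_\Psi$
and $h(m_p)>h-\eta$ for all $\Psi$ in a small open ball $\mathcal V$ around $\Psi_0$.
So $\alpha_0<\alpha_\infty(p)$ on $\mathcal V$. By Baire's theorem it suffices to show
that for each $j$ the open set
$$\{\Psi\in\mathcal V:\ M_n(p,\ep_n)>\ep_ne^{\eta n}\text{ for some }n\ge j\}$$
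is dense in $\mathcal V$.

Fix $\Psi\in\mathcal V$ and a large $n$ for which \eqref{heavy} holds. By the ergodic
and Shannon--McMillan--Breiman theorems for $m_p$, at least $e^{n(h-\eta)}$ points
$x\in\sigma^{-n}y^{(n)}$ satisfy $\Psi^n(x)=np+o(n)$. By the pigeonhole principle there
are $t=np+o(n)$ and a set $X$ of at least $e^{hn/3}$ of these points with
$|\Psi^n-t|\le r^2$ on $X$.

Call $z$ {\it popular} if $O(x)$ meets $B(z,r/2)$ for more than $\#X/(4Q^2)$ points
$x\in X$. A maximal set $E$ of popular points with mutual distances greater than $r$
has at most $4nQ^2$ elements. Apply \eqref{count} with $\zeta=0$, and Lemma \ref{l1}.
At most $e^{8\eta L_0n+o(n)}\le\#X/2$ points $x\in X$ have only popular points in
$O(x)$. For each of the others choose an unpopular $z(x)\in O(x)$.

Pick $x^1,\dots,x^Q$ among the latter, independently and uniformly. For $i\ne i'$, the
set $O(x^{i'})$ meets $B(z(x^i),r/2)$ with probability at most $1/(2Q^2)$. So for some
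choice this never happens. The functions $e_i=(r/2-d(\cdot,z(x^i)))_+$ then have
Birkhoff sums $e_i^n(x^i)\ge r/2$ and $e_i^n(x^{i'})=0$. Hence for suitable
$|a_i|\le2r$ the function $\tilde\Psi=\Psi+\sum a_ie_i+p-t/n$ satisfies
$\tilde\Psi^n(x^i)=np$ for all $i$. Also
$\|\tilde\Psi-\Psi\|_\bb\le CQr+o(1)\to0$.

The sets $B_n(x^i,\ep_n/n)$ are disjoint. By \eqref{lip}, \eqref{gibbs} and
\eqref{heavy}, for $\tilde\Psi$ we have
$$M_n(p,\ep_n)\ge Q\,e^{-hn-n\alpha_0d_\infty-o(n)}\ge\ep_ne^{2\eta n-o(n)},$$
as required. \qed

\subsection{Proof of Theorem \ref{t4}}
We code points of $\Omega$ by sequences in $[ij]$. Take $y,y'\in\Omega$ with
$\Psi(y)\ne\Psi(y')$. Fix a left-infinite sequence that may precede $i$, and let $v_l$
be its last $l$ symbols. The two limits
$\lim_l(\Psi^{l+s}(v_ly')-\Psi^{l+s}(v_ly))$, $s=0,1$, exist by (P1) and are different.
After interchanging $y,y'$ if necessary, one of them is a number $a>0$. Fix this $s$,
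and fix $v=v_l$ with $l$ large. For words $w$ of length $n-l-s$, the functions
$f_w(z)=\Psi^n(wvz)-np$ are uniformly Lipschitz on $\Omega$ and satisfy
$f_w(y')-f_w(y)\ge3a/4$.

For non-lattice $\Psi$, the local limit theorem \cite{GH} says that
$\sqrt n\,\lc_{\phi_p}^n({\bf1}_I(\Psi^n-np))$ has a positive limit at every point, for
each non-empty bounded open interval $I$. Apply it at $vy$. The words with
$-a/2<f_w(y)<-a/4$ then satisfy
$\sum_we^{\Phi^{|w|}(wvy)}\ge c\,n^{-1/2}e^{-nJ(p)}$. By \eqref{gibbs},
$$M_n(p,\ep)\ge c\,n^{-1/2}e^{-nJ(p)}\min_w m\{z\in\Omega:|f_w(z)|<\ep\},$$
where the minimum is over these words.

Each such $f_w$ is less than $-a/8$ on a fixed neighbourhood of $y$, and greater than
$a/8$ on a fixed neighbourhood of $y'$. So it vanishes somewhere on the segment $yy'$.
The set $\{|f_w|<\ep\}$ thus contains a cylinder of length $O(1+\log(1/\ep))$, and has
measure at least $c\,\ep^C$ for $\ep\le1$. Together with \eqref{tilt}, this gives
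\eqref{log} for $\alpha_0=0$.

Every segment parallel to $yy'$ that joins the two neighbourhoods meets
$\{|f_w|<\ep\}$ in length at least $c\,\ep$. By Fubini's theorem this set has volume at
least $c\,\ep$, which gives the stated lower bound. The upper bound for almost every
$p$ is Theorem \ref{t2}(b). \qed

\section{Proofs of the propositions}

\subsection{Temporal functions and the proof of Proposition \ref{p1}}
It suffices to treat one integer $A$. A {\it loop} is a word that begins with the
symbol 1 and may be followed by 1. Fix distinct loops $a,a'$ of equal length. A
{\it past} is a left-infinite sequence $u$ that may be followed by 1, and $u^{(K)}$
denotes its last $K$ symbols. For $y\in[1]$ put
$$\Delta_\Psi(u,y)=\lim_{K\to\infty}
\big(\Psi^{K+|a|}(u^{(K)}ay)-\Psi^{K+|a|}(u^{(K)}a'y)\big).$$
By (P1), the $K$-th term is within $O(\gamma^{-K})$ of the limit. The limit is
determined up to $O(\gamma^{-K})$ by $u^{(K)}$ and the first $K$ symbols of $y$.

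\smallskip\noindent{\bf Step 1.}
Let $Q$ be large. Take distinct loops $w_1,\dots,w_Q$ of equal length, and let
$u_i=\cdots aaaw_i$. By (P3) we can choose $y_1,\dots,y_Q\in[1]$ so that the points
$\sigma^ly_j$, $l\ge0$, $j\le Q$, are all distinct, and no other point is at distance
zero from any $z_{ij}=w_iay_j$.

Consider the points at which $\Psi$ is evaluated in the sums $\Delta_\Psi(u_i,y_j)$.
They accumulate only on the periodic orbit of $aaa\cdots$, and each $z_{ij}$ occurs
exactly once among them. So for small Lipschitz bumps $e_{ij}$ of height 1 at $z_{ij}$,
the $Q^2\times Q^2$ matrix $(\Delta_{e_{ij}}(u_{i'},y_{j'}))$ is the identity.

Call $(u_i',y_j')_{i,j\le Q}$ a {\it grid} if each $u_i'$ has the same last $K_0$
symbols as $u_i$, and each $y_j'$ has the same first $K_0$ symbols as $y_j$. Fix $K_0$
so that the corresponding matrix has determinant at least $1/2$ for every grid.

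\smallskip\noindent{\bf Step 2.}
Let $\Psi=\Psi_0+\sum s_{ij}e_{ij}$, with $s_{ij}$ independent and uniform in $[0,1]$.
We claim that almost surely, for all large $n$,
\begin{equation}\label{dioph}
\max_{i,j}\dist\big(b\Delta_\Psi(u_i',y_j'),2\pi\Z\big)\ge n^{-1/10}
\quad\text{for all grids and all }1/A\le|b|\le n^A .
\end{equation}
For a given grid, the vector $(\Delta_\Psi(u_i',y_j'))$ has density at most 2 and lies
in a fixed cube. So for given $b$, all $Q^2$ distances are at most $2n^{-1/10}$ with
probability $O(n^{-Q^2/10})$. It is enough to exclude this event for $O(n^{A+1})$
values of $b$ and for $k^{2QK}$ grids, where $K=\lceil(A+1)\log n/\log\gamma\rceil$.
That makes $O(n^{C_AQ})$ events, with $C_A$ independent of $Q$. For large $Q$ the claim
follows from Borel--Cantelli. Since \eqref{dioph} is a closed condition, it holds for
all large $n$ on a prevalent Borel set.

\smallskip\noindent{\bf Step 3.}
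Let $\Psi$ be in this set. After conjugating by the leading eigenfunction, we may
assume $\lc_\phi1=1$, and we must bound $f_n=\lc^n_{\phi+ib\Psi}f$ for a fixed H\"older
$f$. The norms $\|f_l\|_\infty$ do not increase. By the basic inequality
\cite[Proposition 2.1]{PP} there is $\theta<1$ such that, for all $l$,
$|f_l(x)-f_l(x')|\le Cn^A\theta^K$ when $x,x'$ share their first $K$ symbols.

Now let $K=\lceil n^{1/10}\rceil$ and $T=2K+|a|$, and fix $z\in\Sigma$. In
$\sigma^{-T}z$ consider the disjoint pairs $x=uayz$, $x'=ua'yz$, where $u,y$ are words
of length $K$ and $y$ begins with 1. Both points have weight
$e^{\phi^T}\asymp m_\phi[u]\,m_\phi[y]$. Call the pair {\it good} if
$$\dist\big(b(\Psi^T(x)-\Psi^T(x')),2\pi\Z\big)\ge\tfrac12n^{-1/10}.$$
For each $i$ choose a word $u$ ending with $u_i^{(K_0)}$. For each $j$ choose a word
$y$ that begins with the first $K_0$ symbols of $y_j$ and may precede $z$. Make these
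choices independently, with probabilities proportional to $m_\phi[u]$ and $m_\phi[y]$.
The normalizing sums are bounded below. By \eqref{dioph}, one of the $Q^2$ resulting
pairs is always good. So for some $(i,j)$ the pair is good with probability at least
$Q^{-2}$, and the good pairs have total weight at least $c$.

In a good pair, the sum of the two numbers $e^{\phi^T+ib\Psi^T}$ has modulus at most
$1-cn^{-1/5}$ times the sum of their moduli. Therefore
$$\|f_{l+T}\|_\infty\le(1-cn^{-1/5})\|f_l\|_\infty+Cn^A\theta^K .$$
Iterating gives $\|f_n\|_\infty\le C\exp(-cn^{7/10})+Cn^{A+1}\theta^K$. \qed

\subsection{A moment estimate}
Let $X_{j,z}$, for $j\ge1$ and $z\in Z_{2^{-j}}$, be independent random variables with
density $(1-|s|)_+$. Put
$$\Psi=\Psi_0+g,\qquad
g=\sum_{j\ge1}j^{-2}\sum_zX_{j,z}\,\big(2^{1-j}-d(\cdot,z)\big)_+ .$$
By (P2) the inner sums are uniformly bounded in $\bb$, so the law of $g$ has compact
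support. For large $n$, the series has the following property.

\smallskip
$(*)$ {\it Let $e^{-\alpha n}\le\rho\le1$, and let some $x'\in O(x)$ be at distance at
least $\rho$ from a set $E$. Then some variable $X_{j,z}$ does not affect $g|_E$ and
has coefficient at least $\rho/n^3$ in $\Psi^n(x)$.}

\smallskip\noindent
Indeed, take $\rho/6<2^{-j}\le\rho/3$ and $z$ with $d(x',z)\le2^{-j}$. The
corresponding bump is non-negative, vanishes on $E$, and is at least $2^{-j}$ at $x'$.
Also $j=O(n)$.

\begin{lem}\label{l3}
Given $\alpha,\kappa,\chi$ and an integer $b\ge1$, there is $A$ such that the following
holds for large $n$. Let $\nu$ be a non-random measure with $\nu(\Sigma)\le n$ and
\begin{equation}\label{light}
\nu(B_n(x,\rho))\le\rho\,e^{-\kappa n}\qquad
\text{for all }x\text{ and all }\rho\ge e^{-\alpha n}.
\end{equation}
Then for all $\Psi_0$, $t$ and $e^{-\alpha n}\le\ep\le n^{-A}$,
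$$\mathbb P\big(|D_n(\nu;t,\ep)-D_n(\nu;t,n^{-A})|>1/n\big)\le\exp(-n^b).$$
\end{lem}

\begin{proof}
Let $N=n^b$. By \eqref{count} and Lemma \ref{l1}, we can fix a small $\zeta>0$ and a
large $a$ with this property: for $r=n^{-a}$ and $\#E\le2Nn$, the set $H(E)$ meets at
most $e^{\kappa n/4}$ cylinders of length $n+1$. Put
$$A=4a+20,\qquad\delta=n^{-A},\qquad f=\chi_\ep-\chi_\delta,\qquad
D=\int f(\Psi^n-t)\,d\nu .$$
The function $f$ has integral zero, $L^1$ norm at most 2 and support in
$[-C\delta,C\delta]$. Hence for $s>0$, $s'\in\R$ and $X=X_{j,z}$,
\begin{equation}\label{one}
|f|\le C/\ep,\qquad\E|f(sX+s')|\le2/s,\qquad|\E f(sX+s')|\le C\delta/s^2 .
\end{equation}
We will show that $\E D^{2N}\le2n^{-3N}$. The lemma then follows from Markov's
inequality.

\smallskip\noindent{\bf Step 1.}
For $\#E\le2Nn$ let
$$\varrho(x,E)=\max\Big\{\ep,\ \min\big\{r,\max_{x'\in O(x)}d(x',E)\big\}\Big\},
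\qquad\varrho(x,\emptyset)=r .$$
We claim that
\begin{equation}\label{int}
\int_{H(E)}\frac{d\nu(x)}{\varrho(x,E)}\le e^{-\kappa n/2},\qquad
\int_\Sigma\frac{d\nu(x)}{\varrho(x,E)}\le\frac{2n}r .
\end{equation}
Taking $\rho=1$ in \eqref{light} gives $\nu(H(E))\le e^{-3\kappa n/4}$. If
$\varrho(x,E)\le\rho<r$, then $\sigma^{n-1}x$ is within $\rho$ of a point of $E$. By
(P1), this point and the word $x_0\dots x_n$ confine $x$ to one set $B_n(\cdot,C\rho)$.
Hence
$$\nu\{x\in H(E):\varrho(x,E)\le\rho\}\le CNn\,e^{-3\kappa n/4}\rho,\qquad\ep\le\rho<r .$$
The first integral is therefore at most $e^{-3\kappa n/4}(1/r+CNn^2)$. The second bound
follows because $\varrho=r$ outside $H(E)$.

\smallskip\noindent{\bf Step 2.}
We have $\E D^{2N}=\int\Xi\,d\nu^{2N}$, where
$\Xi(x^1,\dots,x^{2N})=\E\prod_if(\Psi^n(x^i)-t)$. Call $i$ {\it isolated} if some
point of $O(x^i)$ is at distance greater than $r$ from all $O(x^j)$, $j\ne i$. Let $I$
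be the number of isolated indices. For an ordering $\prec$ of the indices, put
$E_i=\bigcup_{j\prec i}O(x^j)$. For every ordering,
\begin{equation}\label{tuple}
|\Xi|\le\Big(\frac{C\delta n^6}{r^2}\Big)^{I}\ \prod_{i=1}^{2N}\frac{n^4}{\varrho(x^i,E_i)} .
\end{equation}

To see this, note that by $(*)$ each isolated index has a variable which occurs in its
factor only, with coefficient at least $r/n^3$. Integrate these variables first, using
the third bound in \eqref{one}. Then take absolute values of the remaining factors and
remove them from last to first. If $\varrho(x^i,E_i)=\ep$, use the first bound in
\eqref{one}. Otherwise $(*)$ provides a variable which is absent from all earlier
factors and has coefficient at least $\varrho(x^i,E_i)/n^3$. Integrate it using the
second bound. The factors of the product in \eqref{tuple} that belong to isolated
indices are at least 1, so they may be included.

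\smallskip\noindent{\bf Step 3.}
Integrate \eqref{tuple} from the last point to the first, using \eqref{int}. The tuples
with $I\ge N$ contribute at most
$$(C\delta n^6r^{-2})^N(2n^5/r)^{2N}=(4Cn^{-4})^N\le n^{-3N}.$$

Now take a tuple with $I<N$. Give the indices independent uniform labels in $[0,1]$,
and order them by their labels. If $i$ is not isolated, each marked point of $x^i$ is
within $r$ of some $O(x^j)$, $j\ne i$. Given that the label of $i$ exceeds $1-\zeta/2$,
this $j$ fails to precede $i$ with probability at most $\zeta/2$. By Markov's
inequality, $x^i\in H(E_i)$ with conditional probability at least $1/2$, hence with
probability at least $\zeta/4$. So for some ordering, at least $\zeta N/4$ indices
satisfy $x^i\in H(E_i)$.

Sum over the orderings and over the sets of such indices, and use the first bound in
\eqref{int} for these indices. The tuples with $I<N$ contribute at most
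$$(2N)!\;2^{2N}\,(2n^5/r)^{2N}\,e^{-\kappa\zeta nN/8}\le n^{-3N},$$
since $N$ and $1/r$ are powers of $n$.
\end{proof}

\subsection{Proof of Proposition \ref{p2}}
The potential $\phi$ may depend on $\Psi$, so we first apply Lemma \ref{l3} to a finite
family of measures chosen in advance. For each word $w$ of length $n^2$ fix
$x_w\in[w]$. Given an integer $b'\ge1$, let $l=\lceil b'\log n\rceil$. Let
$\mathcal F_n$ be the set of measures of mass at most $n$ of the form
$$\mu=\sum_w\exp\Big(\sum_{i=0}^{n^2-l}f_i(w_i\dots w_{i+l-1})\Big)\,\delta_{x_w},$$
where the $f_i$ take values in $n^{-4}\Z\cap[-n,n]$. For a suitable integer $b\ge3$ and
large $n$, we have $\#\mathcal F_n\le(3n^5)^{n^2k^l}\le\exp(n^{b-1})$.

Obtain $\mu^\flat$ from $\mu$ by deleting every atom $x_w$ such that
$\mu(B_n(x_w,2\rho))>\rho e^{-\kappa n/2}$ for some $\rho\ge e^{-\alpha n}$. Then
$\mu^\flat$ satisfies \eqref{light} with $\kappa/2$ in place of $\kappa$. Take the
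corresponding $A$ from Lemma \ref{l3}. For large $n$, the function
$D_n(\mu^\flat;t,\ep)$ vanishes when $|t|>n^2$. Its Lipschitz constant in $(t,\ep)$ is
$O(ne^{2\alpha n})$, so it suffices to control $e^{O(n)}$ pairs $(t,\ep)$. By Lemma
\ref{l3} and Borel--Cantelli, almost surely for all large $n$,
\begin{equation}\label{net}
|D_n(\mu^\flat;t,\ep)-D_n(\mu^\flat;t,n^{-A})|\le2/n\qquad
(\mu\in\mathcal F_n,\ t\in\R,\ e^{-\alpha n}\le\ep\le n^{-A}).
\end{equation}
For each $n$ this is a closed condition on $\Psi$. Intersecting over the countably many
$\alpha,\kappa,\chi,b'$ gives a prevalent Borel set. Let $\Psi$ belong to it.

Given $\phi$ and $\lambda$, write $\lambda=m_\psi$ with $\lc_\psi1=1$. For $w=w'w''$
with $|w''|=l$,
$$\nu_n[w]=\int_{[w'']}\exp\big(\phi^n(w'y)+\psi^{n^2-l-n}(\sigma^n(w'y))\big)\,d\lambda(y).$$
If $b'$ is large, each term of the two Birkhoff sums is determined up to $O(n^{-4})$ by
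$l$ consecutive symbols of $w$. Also $\log\lambda[w'']=O(\log n)$. So some
$\mu\in\mathcal F_n$ satisfies $\mu[w]=(1+O(n^{-2}))\,\nu_n[w]$ for all $w$. Let $T_n$
be the union of the cylinders $[w]$ whose atoms survive in $\mu^\flat$.

Each set $\sigma^n[w]$ has diameter $O(\gamma^{n-n^2})$. Let $x\in[w]\setminus Y_n$ and
$\rho\ge e^{-\alpha n}$. The cylinders whose atoms lie in $B_n(x_w,2\rho)$ are
contained in $B_n(x,3\rho)$. Thus $\mu(B_n(x_w,2\rho))\le6\rho e^{-\kappa n}$, and $x_w$
survives. This shows that $T_n\supset\Sigma\setminus Y_n$.

Finally, by \eqref{lip} and $\chi\ge0$,
$$D_n(\nu_n|_{T_n};t,\ep)=(1+O(n^{-2}))\,D_n(\mu^\flat;t,\ep)+O(n^{-2})$$
for all $t$ and all $\ep\ge e^{-\alpha n}$. Together with \eqref{net}, this proves the
proposition. \qed

\end{document}
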